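\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Amenability and the Exact Cost of Translation]{Amenability, Reiter Nets and the Exact Cost of Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\;\big|\;}
\newcommand{\ov}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\T}{\mathsf T}
\newcommand{\W}{\mathsf W}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
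\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
We determine the asymptotic cost of transporting almost invariant probability measures on an amenable topological group $G$ to their right translates. Suppose that moving a unit of mass from $x$ to $y$ costs $\ell(x^{-1}y)$, where $\ell\geq 0$ is any continuous function. Then, along every Reiter net $(\beta_i)$, the optimal cost satisfies
$$
\mathsf T_\ell(\beta_i,\beta_i g)\;\longrightarrow\;\sup\{r+\chi(g)\mid r\in\mathbb R,\ \chi\in\mathsf{Hom}(G,\mathbb R),\ r+\chi\leq \ell\}
$$
uniformly on compact sets, and no probability measure does better. This strengthens a theorem of Rosendal, who showed that the $1$-Wasserstein cost can be made small when $\mathsf{Hom}(G,\mathbb R)=\{0\}$. In particular, his theorem holds for all $p$-Wasserstein distances with $p<\infty$ and with uniform measures on finite sets, which answers a question of his.

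For finitely generated groups, we obtain an error term linear in the F\o lner ratio. We also show that the $\infty$-Wasserstein cost can be kept bounded exactly when the group has finite abelianisation and subexponential growth.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Reiter's criterion \cite{reiter}, a discrete group is amenable exactly when it carries probability measures that are almost invariant under translation. F. M. Schneider and A. Thom \cite{thom} extended this to all topological groups by measuring the failure of invariance with bounded transport distances. More recently, C. Rosendal \cite{rosendal} considered unbounded distances and found that homomorphisms to $\R$ then become an obstruction. Our aim here is to compute the size of this obstruction, for every amenable group and every continuous left-invariant cost, and to show that all sufficiently invariant measures are nearly optimal.

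To state the results, let $P(G)$ be the set of Radon probability measures on a Hausdorff topological group $G$ and $\Delta G$ the subset of finitely supported ones. We write $\beta g$ for the image of $\beta$ under $x\mapsto xg$ and $\Hom(G,\R)$ for the space of continuous homomorphisms from $G$ to $\R$. A continuous function $\ell\colon G\to[0,\infty)$ determines the {\em transport cost}
$$
\T_\ell(\alpha,\beta)=\inf_\eta\int\ell(x\inv y)\,d\eta(x,y),
$$
where $\eta$ ranges over the couplings of $\alpha$ and $\beta$. If $d$ is a continuous left-invariant {\em \'ecart}, i.e., pseudometric, and $\ell=d(1,\cdot)^p$ with $1\leq p<\infty$, then $\W_p=\T_\ell^{1/p}$ is the {\em $p$-Wasserstein distance}.

Rosendal's main theorem \cite[Theorem 1.1]{rosendal} says that, if $G$ is amenable and either $d$ is bounded or $\Hom(G,\R)=\{0\}$, then
\begin{equation}\label{eq:rosendal}
\inf_{\beta\in\Delta G}\;\max_{g,f\in E}\;\W_1(\beta g,\beta f)=0\qquad\text{for all finite }E\subseteq G.
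\end{equation}
He notes that this fails for $\Z$, and he asks whether, for word metrics on finitely generated groups, $\beta$ can be chosen to be the uniform measure on a finite set \cite[Problem 10.8]{rosendal}.

A {\em Reiter net} is a net in $P(G)$ that is asymptotically right-invariant in the sense of Schneider and Thom (see Definition \ref{defi:reiter}). For discrete $G$, this just means that $\norm{\beta_ig-\beta_i}_{\ell^1}\to0$ for all $g$. Every amenable topological group has a Reiter net consisting of uniform measures on finite sets. Finally, we define the {\em convex envelope} of $\ell$ by
$$
\check\ell(g)=\sup\big\{r+\chi(g)\del r\in\R,\;\chi\in\Hom(G,\R),\;r+\chi\leq\ell\big\}.
$$
For $G=\R^n$, this is the largest convex function below $\ell$. If instead $\ell$ is bounded or $\Hom(G,\R)=\{0\}$, it is the constant $\inf\ell$.

\begin{thm}\label{intro:main}
Let $G$ be an amenable topological group, $(\beta_i)$ any Reiter net on $G$ and $\ell\colon G\to[0,\infty)$ any continuous function. Then, for all $g,f\in G$,
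$$
\lim_i\;\T_\ell(\beta_ig,\beta_if)\;=\;\inf_{\beta\in P(G)}\T_\ell(\beta g,\beta f)\;=\;\check\ell(g\inv f),
$$
and the convergence is uniform for $g$ and $f$ in compact subsets of $G$.
\end{thm}

No growth condition is imposed on $\ell$ and no moment condition on the $\beta_i$, and one and the same net serves for all costs. Conversely, only Reiter nets satisfy the conclusion, so amenability is necessary (Remark \ref{rem:converse}). For the distance $\W_1$, the theorem replaces (\ref{eq:rosendal}) by the formula
\begin{equation}\label{eq:W1}
\lim_i\;\W_1(\beta_ig,\beta_if)=\sup\big\{\chi(f)-\chi(g)\del\chi\in\Hom(G,\R)\text{ is $1$-Lipschitz}\big\},
\end{equation}
valid in all amenable groups. For general $p$, it tells us precisely when the cost vanishes.

\begin{cor}\label{intro:folner}
Let $d$ be a continuous left-invariant \'ecart on an amenable topological group $G$ and let $1\leq p<\infty$. The following are equivalent.
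\begin{enumerate}
\item[(a)] There is no non-zero $\chi\in\Hom(G,\R)$ for which $\chi-d(1,\cdot)^p$ is bounded above.
\item[(b)] For all compact $C\subseteq G$ and $\eps>0$, there is a finite non-empty set $F\subseteq G$ so that, for all $g,f\in C$,
$$
\min_{\sigma\in\mathsf{Sym}(F)}\;\frac1{|F|}\sum_{x\in F}d\big(xg,\sigma(x)f\big)^p<\eps.
$$
\item[(c)] For all finite $E\subseteq G$, we have $\inf_{\beta\in\Delta G}\max_{g,f\in E}\W_p(\beta g,\beta f)=0$.
\end{enumerate}
\end{cor}

Each of Rosendal's two hypotheses implies (a) for every $p$. Thus the case $p=1$ of (b) gives a positive answer to his question, and does so for all topological groups.

For word metrics, our method is quantitative. Suppose $\Gamma$ is a group with a finite symmetric generating set $S$ and word length $|\cdot|$, and put $\partial F=\{x\in F\mid xS\not\subseteq F\}$. Here $\Hom(\Gamma,\R)=\{0\}$ means that $\Gamma$ has finite abelianisation.

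\begin{thm}\label{intro:fg}
If $\Gamma$ has finite abelianisation, there is a constant $C$ with the following property. For every finite $F\subseteq\Gamma$ and every $g\in\Gamma$, some bijection $F\to Fg$ fixes all but at most $C|g|\cdot|\partial F|$ points and moves no point further than $C|g|$.
\end{thm}

Both bounds have the optimal order in $|g|$. For an arbitrary finitely generated group and $\ell=|\cdot|^p$, we likewise show that the error in Theorem \ref{intro:main} is at most a constant times $\max_{s\in S}\norm{\beta_is-\beta_i}_{\ell^1}$ (Theorem \ref{thm:rate}).

It remains to consider $\W_\infty$, which measures the largest distance over which any mass is moved. On an infinite group $\Gamma$, the best one can hope for is that mass only travels between neighbouring points. Whether this is possible turns out to depend on growth and not just on amenability. For integers $R\geq1$, set
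$$
\omega(R)=\inf_{\beta\in P(\Gamma)}\;\max_{|g|\leq R}\;\W_\infty(\beta,\beta g)\;\leq\;R.
$$

\begin{thm}\label{intro:infty}
Let $\Gamma$ be an infinite finitely generated group. If $\Gamma$ has finite abelianisation and subexponential growth, then $\omega(R)=1$ for all $R$. In all other cases,
$$
\liminf_{R\to\infty}\;\frac{\omega(R)}R\geq\frac12.
$$
\end{thm}

Theorem \ref{intro:main} is an instance of a limit formula for arbitrary continuous actions with an invariant cost, Theorem \ref{thm:action}. Let us state one more of its consequences. For an isometric action $G\curvearrowright X$, let $X/\!\!/G$ be the space of orbit closures, $q\colon X\to X/\!\!/G$ the quotient map, and equip $X/\!\!/G$ with the metric $d(qx,qy)=\inf_{h\in G}d(x,hy)$.

\begin{thm}\label{intro:quotient}
Let $G\curvearrowright X$ be a continuous isometric action of an amenable topological group on a metric space, and assume that the orbits are bounded or that $\Hom(G,\R)=\{0\}$. Then, for every Reiter net $(\beta_i)$, all finitely supported probability measures $\mu,\nu$ on $X$ and all $1\leq p<\infty$,
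$$
\lim_i\;\W_p(\beta_i\mu,\beta_i\nu)=\W_p(q_*\mu,q_*\nu).
$$
\end{thm}

For Haar measure on a compact group and $p=2$, this corresponds to the description of Wasserstein distances on quotients by J. Lott and C. Villani \cite[Section 5]{lott}.

The arguments of \cite{rosendal} are linear and rest on the fact that $\W_1(\alpha,\beta)$ is a norm of $\alpha-\beta$. Although it is not stated there, the right hand side of (\ref{eq:W1}) can be identified with $\inf_{\beta\in \Delta G}\W_1(\beta g,\beta f)$ by means of \cite[Theorem 6.1 and Lemma 9.1]{rosendal}. Other costs are in general not functions of $\alpha-\beta$, so we build the couplings directly. The main point, Theorem \ref{thm:coupling}, is that an almost invariant measure can be coupled {\em exactly} with itself so that the displacement nearly follows any prescribed centred law, while even the exceptional mass has its displacement close to a fixed finite set. To achieve this, we factor translations into involutions, because an involution can be switched off wherever the measure fails to be invariant.

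The factorisation is the computation behind Whitehead's lemma in algebraic $K$-theory \cite[\S3]{milnor}. Related ideas occur in F. Le Ma\^itre's work on $L^1$ full groups \cite{lemaitre}, where involutions topologically generate the kernel of the index map, and in P. Mathieu's cycle decompositions of centred Markov chains \cite{mathieu}. The envelope $\check\ell$ and the convex duality used to identify it are analogous to J. Mather's minimal average action \cite{mather}. Our problem should not be confused with A. Gournay's transport amenability \cite{gournay}, which concerns translations on the opposite side, that is, by isometries of the metric.

Section \ref{sec:prelim} collects the background on couplings and amenability. Sections \ref{sec:flips} and \ref{sec:coupling} contain the factorisation and the coupling theorem, and Section \ref{sec:duality} the duality. These are combined in Section \ref{sec:amenable} to prove the limit formulas. Sections \ref{sec:fg} and \ref{sec:infty} treat finitely generated groups and Section \ref{sec:lc} locally compact groups.


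\section{Couplings, Reiter nets and amenability}\label{sec:prelim}

We mostly use the notation of \cite{rosendal}. For a set $X$, we write $\R X$ for the space of finitely supported signed measures on $X$, $\M X$ for those of total mass $0$ and $\Delta X$ for the probability measures among them. Points are identified with their Dirac measures, and $\phi(\xi)=\sum_x\xi(x)\phi(x)$ for $\xi\in\R X$ and a function $\phi$. The uniform measure on a finite non-empty set $F$ is $u_F$. We put $[n]=\{1,\ldots,n\}$ and $u_n=u_{[n]}$.

All topological spaces are Hausdorff and continuous actions are jointly continuous. By $P(X)$ we denote the Radon probability measures on a space $X$, that is, the Borel probability measures that are inner regular with respect to compact sets. This class is closed under continuous images, finite convex combinations and conditioning on Borel sets. Also, the product of two Radon measures extends to a Radon measure on the product space \cite[Theorem 7.6.2]{bogachev}, which we denote by $\otimes$.

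A {\em coupling} of $\mu,\nu\in P(X)$ is an element of $P(X\times X)$ with marginals $\mu$ and $\nu$. We often describe it by its two coordinate maps, viewed as random variables. For a continuous $c\colon X\times X\to[0,\infty)$, let $\T_c(\mu,\nu)$ be the infimum of $\int c\,d\eta$ over all couplings $\eta$ of $\mu$ and $\nu$. For a bounded continuous \'ecart $\varrho$ on $X$, let
$$
\norm{\mu-\nu}_\varrho=\sup\Big\{\int\phi\,d\mu-\int\phi\,d\nu\;\Big|\;\phi\colon X\to\R\text{ is $1$-Lipschitz for }\varrho\Big\}.
$$

We shall need Kantorovich duality only for finitely supported measures, where it is linear programming duality (see \cite[Chapter 5]{villani}). Namely, if $\mu,\nu\in\Delta X$ have supports $A$ and $B$ and $c$ is any real function on $A\times B$, then
\begin{equation}\label{eq:kantorovich}
\T_c(\mu,\nu)=\max\big\{\psi(\nu)-\phi(\mu)\del\psi(y)-\phi(x)\leq c(x,y)\text{ for all }x\in A,\,y\in B\big\}.
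\end{equation}
In particular, $\T_\varrho(\mu,\nu)=\norm{\mu-\nu}_\varrho$ for $\mu,\nu\in\Delta X$. We also use the Birkhoff--von Neumann theorem, by which, when $|F|=|F'|$, every coupling of $u_F$ and $u_{F'}$ is a convex combination of uniform measures on graphs of bijections $F\to F'$.

A topological group $G$ is {\em amenable} if there is a right-invariant mean on the bounded left-uniformly continuous functions on $G$. These are the functions that are Lipschitz for some bounded continuous left-invariant \'ecart. Recall also that, by the Birkhoff--Kakutani construction \cite[Theorem 8.2]{hewitt}, for every identity neighbourhood $U$ there is a continuous left-invariant \'ecart $\varrho\leq1$ with $\varrho(1,x)=1$ for all $x\notin U$.

\begin{defi}\label{defi:reiter}
A net $(\beta_i)$ in $P(G)$ is a {\em Reiter net} if $\norm{\beta_ig-\beta_i}_\varrho\to0$ for all $g\in G$ and all bounded continuous left-invariant \'ecarts $\varrho$ on $G$.
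\end{defi}

For example, this holds if $\beta_ig-\beta_i\to0$ in total variation for all $g$. Any weak$^*$ cluster point of a Reiter net is an invariant mean, so only amenable groups have Reiter nets. The converse is due to Schneider and Thom. We state their result \cite[Theorem 4.5]{thom} with left and right interchanged.

\begin{thm}[Schneider--Thom]\label{thm:ST}
Let $G$ be an amenable topological group, $E\subseteq G$ a finite set, $U$ an identity neighbourhood and $\eps>0$. Then there is a finite non-empty $F\subseteq G$ so that, for each $g\in E$, there are $D\subseteq F$ with $|D|\geq(1-\eps)|F|$ and an injection $\theta\colon D\to Fg$ with $\theta(x)\in xU$ for all $x\in D$.
\end{thm}

Such a set satisfies $\norm{u_Fg-u_F}_\varrho\leq\sup_{v\in U}\varrho(1,v)+\eps\cdot\sup\varrho$ for $g\in E$. Directing the triples $(E,U,\eps)$ in the natural way, we therefore get a Reiter net of the form $(u_{F_i})$.


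\section{Centred families and products of flips}\label{sec:flips}

Let $G$ be a group and $n\geq2$. We think of $G\times[n]$ as $n$ layers, each a copy of $G$. A tuple $\mathbf h=(h_1,\ldots,h_n)\in G^n$ translates the layers separately by
$$
D_{\mathbf h}(x,j)=(xh_j,j).
$$
For $a\in G$ and distinct $j,k\in[n]$, the {\em flip} $\tau^a_{jk}$ with {\em label} $a$ is the involution of $G\times[n]$ that interchanges $(x,j)$ with $(xa,k)$ for every $x\in G$ and fixes the other layers pointwise.

\begin{lemme}\label{lem:whitehead}
If $h_1\cdots h_n\in[G,G]$, then $D_{\mathbf h}$ is a composition of flips.
\end{lemme}

\begin{proof}
Let $H$ be the set of $\mathbf h\in G^n$ for which $D_{\mathbf h}$ is a composition of flips. Since flips are involutions and $D_{\mathbf h'}\circ D_{\mathbf h}=D_{\mathbf h\mathbf h'}$, this is a subgroup of $G^n$. For $k\neq1$, let $e_k(a)\in G^n$ have entry $a$ in position $1$, entry $a\inv$ in position $k$ and the identity elsewhere. Then $D_{e_k(a)}=\tau^1_{1k}\circ\tau^a_{1k}$, so $e_k(a)\in H$. Hence $H$ contains
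$$
e_2(a)\,e_2(b)\,e_2(a\inv b\inv)=(aba\inv b\inv,1,\ldots,1)
$$
for all $a,b\in G$ and thus contains $[G,G]\times\{1\}^{n-1}$. As
$$
\mathbf h\cdot e_2(h_2)\cdots e_n(h_n)=(h_1\cdots h_n,1,\ldots,1),
$$
we conclude that $\mathbf h\in H$.
\end{proof}

Let $G_\R$ be the real vector space $(G/[G,G])\otimes_\Z\R$ and let $\ov g\in G_\R$ be the image of $g\in G$. Even if $G$ is a topological group, $[G,G]$ is the algebraic commutator subgroup and $G_\R$ is given no topology. We say that $h_1,\ldots,h_n\in G$ are {\em centred with weights} $\lambda\in\Delta[n]$ if $\sum_j\lambda_j\ov h_j=0$.

\begin{lemme}\label{lem:rational}
Suppose $h_1,\ldots,h_n$ are centred with weights $\lambda$. Then $\lambda$ is a finite convex combination of measures $\pi_*u_m$, where $m\geq2$ and $\pi\colon[m]\to[n]$ satisfies $h_{\pi(1)}\cdots h_{\pi(m)}\in[G,G]$.
\end{lemme}

\begin{proof}
A $\Q$-basis of $(G/[G,G])\otimes\Q$ is an $\R$-basis of $G_\R$ in which all $\ov h_j$ have rational coordinates. So the weights with which $h_1,\ldots,h_n$ are centred form a polytope with rational vertices, and we may assume that $\lambda_j=k_j/m$ for integers $k_j\geq 0$ and $m\geq1$. Then $h_1^{k_1}\cdots h_n^{k_n}$ has image $0$ in $G_\R$ and hence has finite order in $G/[G,G]$. After multiplying $m$ and all $k_j$ by twice this order, we have $m\geq2$ and $h_1^{k_1}\cdots h_n^{k_n}\in[G,G]$. Now let $\pi$ take each value $j$ exactly $k_j$ times.
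\end{proof}


\section{Couplings with prescribed displacement}\label{sec:coupling}

Suppose $\alpha$ is a probability measure carried by a countable subset of a group $G$. A {\em partial matching of $\alpha$ along} a set $Z\subseteq G$ is a function $m\colon G\times G\to[0,\infty)$ so that $m(x,y)=0$ unless $x\inv y\in Z$, and
$$
\sum_ym(x,y)\leq\alpha(x),\qquad\sum_xm(x,y)\leq\alpha(y).
$$
Its {\em defect} is $1-\sum_{x,y}m(x,y)$. The next lemma uses partial matchings to imitate a composition of flips while preserving the measure exactly.

\begin{lemme}\label{lem:chain}
Suppose $D_{\mathbf h}=\tau_N\circ\cdots\circ\tau_1$, where $\tau_t$ is a flip of $G\times[n]$ with label $a_t$, and let $E$ be the finite set of all products $b_1\cdots b_N$ with $b_t\in\{1,a_t,a_t\inv\}$. Let $U,V\subseteq G$ be sets with $1\in U=U\inv$ so that, for all such $b_1,\ldots,b_N$,
\begin{equation}\label{eq:small}
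U\cdot(Ub_1U)\cdots(Ub_NU)\cdot U\;\subseteq\;b_1\cdots b_NV.
\end{equation}
Assume that, for each $t$, the measure $\alpha$ has a partial matching $m_t$ along $a_tU$ with defect at most $\delta$. Then there is a coupling $\big((\sY,\sJ),(\sZ,\sK)\big)$ of $\alpha\otimes u_n$ with itself so that $U\sY\inv\sZ U\subseteq EV$ almost surely and
$$
\PP\big(\sK=\sJ\;\text{ and }\;U\sY\inv\sZ U\subseteq h_\sJ V\big)\geq1-N\delta.
$$
\end{lemme}

\begin{proof}
Write $\tau_t=\tau^{a_t}_{j_tk_t}$. We define a symmetric matrix $\eta_t$ indexed by $G\times[n]$ by
$$
\eta_t\big((x,j_t),(y,k_t)\big)=\eta_t\big((y,k_t),(x,j_t)\big)=\tfrac1n\,m_t(x,y),
$$
letting all other off-diagonal entries be $0$, and choosing the diagonal so that each row $(x,j)$ has sum $\alpha(x)/n$. The diagonal entries are non-negative because $m_t$ is a partial matching. By symmetry, $\eta_t$ is a coupling of $\alpha\otimes u_n$ with itself. There is therefore a Markov chain $(\sY_t,\sJ_t)_{t=0}^N$ on the atoms of $\alpha\otimes u_n$ whose states at times $t-1$ and $t$ have joint law $\eta_t$. We let $(\sY,\sJ)$ be its first state and $(\sZ,\sK)$ its last.

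Define random elements
$$
b_t=\begin{cases}
a_t&\text{if }(\sJ_{t-1},\sJ_t)=(j_t,k_t),\\
a_t\inv&\text{if }(\sJ_{t-1},\sJ_t)=(k_t,j_t),\\
1&\text{otherwise.}
\end{cases}
$$
In these three cases, $\sY_{t-1}\inv\sY_t$ almost surely lies in $a_tU$, $Ua_t\inv$ and $\{1\}$ respectively, and so always in $Ub_tU$. By (\ref{eq:small}), we almost surely have
$$
U\sY\inv\sZ U\;\subseteq\;b_1\cdots b_NV\;\subseteq\;EV.
$$

Say that the chain {\em stalls} at time $t$ if $\sJ_{t-1}=\sJ_t\in\{j_t,k_t\}$. The probability of this is $2/n$ times the defect of $m_t$, hence at most $\delta$. If the chain does not stall at time $t$, then $\tau_t(z,\sJ_{t-1})=(zb_t,\sJ_t)$ for all $z\in G$. With probability at least $1-N\delta$ it never stalls, and then
$$
(h_\sJ,\sJ)=D_{\mathbf h}(1,\sJ_0)=(b_1\cdots b_N,\sJ_N).
$$
In that case, $\sK=\sJ$ and $b_1\cdots b_N=h_\sJ$.
\end{proof}

It is essential in the following theorem that $E$ is chosen before $V$ and $\eps$. This is what allows us to handle costs of arbitrary growth.

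\begin{thm}\label{thm:coupling}
Let $G$ be a topological group and suppose $h_1,\ldots,h_n\in G$ are centred with weights $\lambda$. Then there is a finite set $E\subseteq G$ with the following property. Given a Reiter net $(\beta_i)$, an open identity neighbourhood $V$ and $\eps>0$, there is, for all sufficiently large $i$, a coupling $\big((\sY,\sJ),(\sZ,\sK)\big)$ of $\beta_i\otimes\lambda$ with itself so that
$$
\PP\big(\sY\inv\sZ\in EV\big)=1\qquad\text{and}\qquad\PP\big(\sK=\sJ\;\text{ and }\;\sY\inv\sZ\in h_\sJ V\big)\geq1-\eps.
$$
\end{thm}

\begin{proof}
If the conclusion holds for finitely many weights $\lambda$, it holds for their convex combinations, by mixing the couplings and taking the union of the sets $E$. If it holds for $h_{\pi(1)},\ldots,h_{\pi(m)}$ with weights $u_m$, then it holds for $h_1,\ldots,h_n$ with weights $\pi_*u_m$, by applying $\pi$ to $\sJ$ and $\sK$. By Lemma \ref{lem:rational}, we may thus assume that $n\geq2$, $\lambda=u_n$ and $h_1\cdots h_n\in[G,G]$. Use Lemma \ref{lem:whitehead} to write $D_{\mathbf h}$ as a composition of flips with labels $a_1,\ldots,a_N$ and let $E$ be as in Lemma \ref{lem:chain}. Note that $1\in E$.

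Now let $V$ and $0<\eps<1$ be given and put $\delta=\eps/(5N+1)$. By continuity of multiplication, some symmetric open identity neighbourhood $U$ satisfies the finitely many inclusions (\ref{eq:small}). Fix a continuous left-invariant \'ecart $\varrho\leq1$ with $\varrho(1,x)=1$ for $x\notin U$, and consider the open identity neighbourhood
$$
U'=\big\{v\in U\del\varrho(va,a)<\delta\text{ for all }a\in\{1,a_1,\ldots,a_N\}\big\}.
$$
For all sufficiently large $i$, the measure $\beta=\beta_i$ satisfies $\norm{\beta a_t-\beta}_\varrho\leq\delta$ for all $t$. We construct the coupling for any such $\beta$.

We first discretise $\beta$. Choose a compact set $C$ with $\beta(C)\geq1-\delta$ and let $\beta'=\beta(\,\cdot\mid C)$. By compactness, there are a finite set $F\subseteq G$ and a Borel partition $(C_x)_{x\in F}$ of $C$ with $C_x\subseteq xU'$. Define $\alpha\in\Delta F$ by $\alpha(x)=\beta'(C_x)$. For $a\in\{1,a_1,\ldots,a_N\}$, we have $\norm{\beta a-\beta'a}_\varrho\leq\delta$ since $\varrho\leq1$, and $\norm{\beta'a-\alpha a}_\varrho\leq\delta$ since $\varrho(za,xa)<\delta$ for $z\in C_x$. Consequently,
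$$
\norm{\alpha a_t-\alpha}_\varrho\leq5\delta.
$$
By Kantorovich duality, there is a coupling $m$ of $\alpha$ with itself for which
$$
\sum_{x,y}m(x,y)\,\varrho(xa_t,y)\leq5\delta.
$$
As $\varrho(xa_t,y)=1$ when $x\inv y\notin a_tU$, the restriction of $m$ to the pairs with $x\inv y\in a_tU$ is a partial matching along $a_tU$ with defect at most $5\delta$.

Let $\big((\sY',\sJ),(\sZ',\sK)\big)$ be the coupling of $\alpha\otimes u_n$ with itself now provided by Lemma \ref{lem:chain}. Conditionally on its value $\big((y,j),(z,k)\big)$, let $(\sY,\sZ)$ have law $\beta(\,\cdot\mid C_y)\otimes\beta(\,\cdot\mid C_z)$. Then $\big((\sY,\sJ),(\sZ,\sK)\big)$ is a coupling of $\beta'\otimes u_n$ with itself and, almost surely,
$$
\sY\inv\sZ\in U(\sY')\inv\sZ'U.
$$
So it has the two required properties with $5N\delta$ in place of $\eps$. Finally, multiply this coupling by $\beta(C)$ and add the image of $\beta|_{G\setminus C}\otimes u_n$ under the diagonal map. We obtain a coupling of $\beta\otimes u_n$ with itself. The added part has mass at most $\delta$ and satisfies $\sY\inv\sZ=1\in EV$. Since $5N\delta+\delta=\eps$, the proof is complete.
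\end{proof}


\section{Invariant costs and duality}\label{sec:duality}

In this section, $G\curvearrowright X$ is a continuous action of an arbitrary topological group and $c$ is an {\em invariant cost}, that is, a continuous function $c\colon X\times X\to[0,\infty)$ with $c(gx,gy)=c(x,y)$. We fix $\mu,\nu\in\Delta X$ with supports $A$ and $B$. For $\beta\in P(G)$, we let $\beta\mu\in P(X)$ be the image of $\beta\otimes\mu$ under the action map.

For $\chi\in\Hom(G,\R)$, put
$$
c_\chi(x,y)=\inf_{h\in G}\big(c(x,hy)-\chi(h)\big),
$$
and define the {\em reduced cost}
$$
\Theta_c(\mu,\nu)=\sup_{\chi\in\Hom(G,\R)}\T_{c_\chi}(\mu,\nu).
$$
Here $\T_{c_\chi}(\mu,\nu)$ is read as $-\infty$ if $c_\chi$ takes that value on $A\times B$. Call a triple consisting of $\chi\in\Hom(G,\R)$, $\phi\colon A\to\R$ and $\psi\colon B\to\R$ {\em admissible} if
\begin{equation}\label{eq:admissible}
\psi(y)-\phi(x)+\chi(h)\leq c(x,hy)\qquad\text{for all }x\in A,\;y\in B,\;h\in G.
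\end{equation}
By (\ref{eq:kantorovich}), $\Theta_c(\mu,\nu)$ is the supremum of $\psi(\nu)-\phi(\mu)$ over the admissible triples. Note that $0\leq\Theta_c(\mu,\nu)\leq\T_c(\mu,\nu)<\infty$.

\begin{lemme}\label{lem:lower}
For every $\beta\in P(G)$, we have $\T_c(\beta\mu,\beta\nu)\geq\Theta_c(\mu,\nu)$.
\end{lemme}

\begin{proof}
Let $(\chi,\phi,\psi)$ be admissible and define $\Psi,\Phi\colon X\to[-\infty,\infty]$ by
$$
\Psi(w)=\inf_{g\in G,\;x\in A}\big(\phi(x)+\chi(g)+c(gx,w)\big),\qquad\Phi(z)=\sup_{w\in X}\big(\Psi(w)-c(z,w)\big).
$$
These functions are semicontinuous, hence Borel. Invariance of $c$ gives $\Psi(gw)=\Psi(w)+\chi(g)$ and $\Phi(gz)=\Phi(z)+\chi(g)$. By (\ref{eq:admissible}) with $h=g\inv$, we have $\psi\leq\Psi<\infty$ on $B$, and it then follows from the definitions that $-\infty<\Phi\leq\phi$ on $A$.

Since $\chi$ need not be $\beta$-integrable, we truncate. Let $\kappa_r(t)=\max\{-r,\min\{t,r\}\}$ for $r>0$. From $\Psi(w)\leq\Phi(z)+c(z,w)$ and $c\geq0$, we get
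$$
\kappa_r(\Psi(w))-\kappa_r(\Phi(z))\leq c(z,w)
$$
for all $z,w\in X$. Integrating against an arbitrary coupling of $\beta\mu$ and $\beta\nu$ yields
$$
\T_c(\beta\mu,\beta\nu)\geq\sum_{x\in A,\,y\in B}\mu(x)\nu(y)\int\Big(\kappa_r\big(\Psi(y)+\chi(g)\big)-\kappa_r\big(\Phi(x)+\chi(g)\big)\Big)d\beta(g).
$$
The integrand has modulus at most $|\Psi(y)-\Phi(x)|$ and tends pointwise to $\Psi(y)-\Phi(x)$ as $r\to\infty$. By dominated convergence, $\T_c(\beta\mu,\beta\nu)\geq\Psi(\nu)-\Phi(\mu)\geq\psi(\nu)-\phi(\mu)$.
\end{proof}

\begin{lemme}\label{lem:primal}
For every $\eps>0$, there are $n\geq1$, $\lambda\in\Delta[n]$ and $(x_j,y_j,h_j)\in A\times B\times G$, $j\in[n]$, so that
$$
\sum_j\lambda_jx_j=\mu,\qquad\sum_j\lambda_jy_j=\nu,\qquad\sum_j\lambda_j\ov h_j=0
$$
and $\sum_j\lambda_jc(x_j,h_jy_j)<\Theta_c(\mu,\nu)+\eps$.
\end{lemme}

\begin{proof}
The convex hull of an additive subgroup of a real vector space equals its span. So the convex hull of the triples $(x,y,\ov h)$ with $(x,y,h)\in A\times B\times G$ is
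$$
Q=\Delta A\times\Delta B\times G_\R.
$$
We may therefore define a convex function $\Xi\colon Q\to[0,\infty)$ by
$$
\Xi(z)=\inf\Big\{\sum_j\lambda_jc(x_j,h_jy_j)\;\Big|\;z=\sum_j\lambda_j(x_j,y_j,\ov h_j)\Big\},
$$
the infimum being over finite convex combinations. With $z_0=(\mu,\nu,0)$, we must show that $\Xi(z_0)\leq\Theta_c(\mu,\nu)$.

Let $L=\M A\times\M B\times G_\R$. As $\mu$ and $\nu$ are strictly positive on $A$ and $B$, each $v\in L$ satisfies $z_0+tv\in Q$ for all $t$ near $0$. Hence the directional derivative $v\mapsto\lim_{t\downarrow0}\big(\Xi(z_0+tv)-\Xi(z_0)\big)/t$ is a finite sublinear function on $L$. By the Hahn--Banach theorem, it dominates a linear functional $\Lambda$, and convexity gives $\Xi(z_0)+\Lambda(z-z_0)\leq\Xi(z)$ for all $z\in Q$. Put
$$
\phi(x)=-\Lambda(x-\mu,0,0),\quad\psi(y)=\Xi(z_0)+\Lambda(0,y-\nu,0),\quad\chi(h)=\Lambda(0,0,\ov h).
$$
Since $\Xi(x,y,\ov h)\leq c(x,hy)$, these functions satisfy (\ref{eq:admissible}), and $\psi(\nu)-\phi(\mu)=\Xi(z_0)$.

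It remains to see that the homomorphism $\chi$ is continuous. By (\ref{eq:admissible}) and the continuity of $h\mapsto c(x,hy)$, we have $\chi\leq M$ on a symmetric identity neighbourhood $W$ for some constant $M$. Then $|\chi|\leq M/k$ on the identity neighbourhood $\{h\mid h^k\in W\}$ for every $k\geq1$. So $\chi$ is continuous and the triple is admissible.
\end{proof}


\section{Transport costs for amenable groups}\label{sec:amenable}

We can now feed the centred families of Lemma \ref{lem:primal} into the coupling theorem.

\begin{thm}\label{thm:action}
Let $G\curvearrowright X$ be a continuous action of an amenable topological group, $c$ an invariant cost and $(\beta_i)$ a Reiter net. Then, for all $\mu,\nu\in\Delta X$,
$$
\lim_i\;\T_c(\beta_i\mu,\beta_i\nu)=\inf_{\beta\in P(G)}\T_c(\beta\mu,\beta\nu)=\Theta_c(\mu,\nu).
$$
Moreover, for all $x,y\in X$ and $\eps>0$, there is a neighbourhood $O$ of $(x,y)$ so that, for all sufficiently large $i$,
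$$
\sup_{(x',y')\in O}\T_c(\beta_ix',\beta_iy')\leq\Theta_c(x,y)+3\eps.
$$
\end{thm}

\begin{proof}
By Lemma \ref{lem:lower}, only the upper bounds need proof. Given $\eps>0$, let $\lambda$ and $(x_j,y_j,h_j)$ be as in Lemma \ref{lem:primal}, and let $E$ be the finite set that Theorem \ref{thm:coupling} associates with $h_1,\ldots,h_n$ and $\lambda$. Fix $M$ strictly larger than all the numbers $c(x_j,ey_k)$ with $j,k\in[n]$ and $e\in E$. By continuity, there is an open identity neighbourhood $V$ so that
\begin{equation}\label{eq:V}
c(x_j,evy_k)<M\qquad\text{and}\qquad c(x_j,h_jvy_j)<c(x_j,h_jy_j)+\eps
\end{equation}
for all $j,k\in[n]$, $e\in E$ and $v\in V$.

For sufficiently large $i$, let $\big((\sY,\sJ),(\sZ,\sK)\big)$ be the coupling given by Theorem \ref{thm:coupling} for $V$ and $\eps/M$. Then $(\sY x_\sJ,\sZ y_\sK)$ is a coupling of $\beta_i\mu$ and $\beta_i\nu$. By (\ref{eq:V}), the random variable
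$$
c(\sY x_\sJ,\sZ y_\sK)=c(x_\sJ,\sY\inv\sZ y_\sK)
$$
is almost surely less than $M$, and it is less than $c(x_\sJ,h_\sJ y_\sJ)+\eps$ outside an event of probability at most $\eps/M$. Taking expectations, we get
$$
\T_c(\beta_i\mu,\beta_i\nu)\leq\sum_j\lambda_jc(x_j,h_jy_j)+2\eps\leq\Theta_c(\mu,\nu)+3\eps.
$$

If $\mu=x$ and $\nu=y$, then $x_j=x$ and $y_j=y$ for all $j$. By joint continuity, we can choose $V$ together with a neighbourhood $O$ of $(x,y)$ so that (\ref{eq:V}) persists when $(x,y)$ is replaced on the left hand sides by any $(x',y')\in O$. The same estimate then applies to all the couplings $(\sY x',\sZ y')$ at once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Let $G$ act on itself by left multiplication and put $c(x,y)=\ell(x\inv y)$. Substituting $k=g\inv hf$, we find that
$$
c_\chi(g,f)=\chi(g\inv f)+\inf_{k\in G}\big(\ell(k)-\chi(k)\big),
$$
and so
\begin{equation}\label{eq:envelope}
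\Theta_c(g,f)=\check\ell(g\inv f).
\end{equation}
The two equalities thus follow from Theorem \ref{thm:action}.

Being a supremum of continuous functions, $\check\ell$ is lower semicontinuous. So, given $\eps>0$, the second part of Theorem \ref{thm:action} and Lemma \ref{lem:lower} show that every point of $G\times G$ has a neighbourhood $O$ so that, for all sufficiently large $i$,
$$
0\leq\T_\ell(\beta_ig,\beta_if)-\check\ell(g\inv f)\leq4\eps\qquad\text{for all }(g,f)\in O.
$$
A compact set is covered by finitely many such neighbourhoods, which gives the uniform convergence.
\end{proof}

Note that neither Lemma \ref{lem:lower} nor (\ref{eq:envelope}) uses amenability, so the inequality $\T_\ell(\beta g,\beta f)\geq\check\ell(g\inv f)$ holds in every topological group.

To derive (\ref{eq:W1}), let $\ell=d(1,\cdot)$ and suppose that $r+\chi\leq\ell$. Evaluating at $1$ gives $r\leq0$. Evaluating at $x^k$ gives $r+k\chi(x)\leq k\ell(x)$ for all $k\geq1$, so $\chi\leq\ell$, which means that $\chi$ is $1$-Lipschitz. Hence $\check\ell$ is the supremum of the $1$-Lipschitz homomorphisms.

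\begin{proof}[Proof of Corollary \ref{intro:folner}]
Let $\ell=d(1,\cdot)^p$. If (a) holds, then $\check\ell=0$. Applying Theorem \ref{intro:main} to the Reiter net $(u_{F_i})$ obtained from Theorem \ref{thm:ST}, we find a finite set $F$ with $\T_\ell(u_{Fg},u_{Ff})<\eps$ for all $g,f\in C$. By the Birkhoff--von Neumann theorem, this cost is attained by a bijection, which gives (b). Clearly, (b) implies (c). Finally, if (a) fails, then $r+\chi\leq\ell$ for some $r$ and some $\chi\neq0$. Choosing $g$ with $r+\chi(g)\geq1$, we have $\W_p(\beta,\beta g)\geq1$ for all $\beta$, so (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:quotient}]
Let $c=d^p$. If the orbits are bounded, then $c_\chi=-\infty$ for all $\chi\neq0$. So, under either hypothesis, $\Theta_c(\mu,\nu)=\T_{c_0}(\mu,\nu)$, where $c_0(x,y)=d(qx,qy)^p$. Every coupling of $\mu$ and $\nu$ projects to a coupling of $q_*\mu$ and $q_*\nu$. Conversely, a coupling $\eta$ of the latter is the projection of the coupling
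$$
(x,y)\mapsto\eta(qx,qy)\cdot\frac{\mu(x)}{q_*\mu(qx)}\cdot\frac{\nu(y)}{q_*\nu(qy)}
$$
defined on the product of the supports. Thus $\T_{c_0}(\mu,\nu)=\W_p(q_*\mu,q_*\nu)^p$, and Theorem \ref{thm:action} applies.
\end{proof}

\begin{rem}\label{rem:converse}
Suppose a net $(\beta_i)$ on a topological group satisfies $\T_\ell(\beta_i,\beta_ig)\to\check\ell(g)$ for all $g$ and $\ell$. If $\varrho$ is a bounded continuous left-invariant \'ecart and $\ell=\varrho(1,\cdot)$, then $\check\ell=0$, so $\norm{\beta_ig-\beta_i}_\varrho\leq\T_\ell(\beta_i,\beta_ig)\to0$. Hence $(\beta_i)$ is a Reiter net and the group is amenable.
\end{rem}

\begin{exa}[Dependence on the exponent]
Give $\Z$ the metric $d(x,y)=|x-y|^{1/2}$, so that $\ell(k)=|k|^{p/2}$. Then $\check\ell=0$ for $p<2$, whereas $\check\ell=\ell$ for $p\geq2$ by convexity. Along any Reiter net, the $\W_p$-distance to the translate by $k$ thus tends to $0$ for $p<2$, while for $p\geq2$ it is constantly $d(0,k)$. In particular, the conclusion (\ref{eq:rosendal}) does not in itself imply its analogue for $\W_2$.
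\end{exa}


\section{Finitely generated groups}\label{sec:fg}

In this section and the next, $\Gamma$ is a discrete group, not assumed amenable, with a finite symmetric generating set $S\not\ni1$ and word metric $d(x,y)=|x\inv y|$. For $\beta\in P(\Gamma)$, put
$$
\nabla(\beta)=\max_{s\in S}\;\norm{\beta s-\beta}_{\ell^1}.
$$
Then $\norm{\beta a-\beta}_{\ell^1}\leq|a|\,\nabla(\beta)$ for all $a\in\Gamma$, and $\nabla(u_F)\leq2|\partial F|/|F|$.

\begin{lemme}\label{lem:discrete}
Suppose $\mathbf h\in\Gamma^n$ and $D_{\mathbf h}$ is a composition of at most $N$ flips whose labels have length at most $L$. Then, for every $\beta\in P(\Gamma)$, there is a coupling $\big((\sY,\sJ),(\sZ,\sK)\big)$ of $\beta\otimes u_n$ with itself so that $d(\sY,\sZ)\leq NL$ almost surely and
$$
\PP(\sZ\neq\sY h_\sJ)\leq\tfrac12NL\,\nabla(\beta).
$$
\end{lemme}

\begin{proof}
For a label $a$, the formula $m(x,xa)=\min\{\beta(x),\beta(xa)\}$ defines a partial matching of $\beta$ along $\{a\}$ with defect $\frac12\norm{\beta a-\beta}_{\ell^1}\leq\frac12L\,\nabla(\beta)$. Apply Lemma \ref{lem:chain} with $U=V=\{1\}$.
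\end{proof}

\begin{thm}\label{thm:fg}
If $\Gamma$ has finite abelianisation, there is a constant $C$ so that, for all $\beta\in P(\Gamma)$ and $g\in\Gamma$, some coupling of $\beta$ and $\beta g$ is carried by pairs at distance at most $C|g|$ and has mass at most $\frac12C|g|\,\nabla(\beta)$ off the diagonal. Hence, for $1\leq p<\infty$,
\begin{equation}\label{eq:twosided}
\tfrac12\norm{\beta g-\beta}_{\ell^1}\;\leq\;\W_p(\beta,\beta g)^p\;\leq\;\tfrac12\big(C|g|\big)^{p+1}\,\nabla(\beta).
\end{equation}
\end{thm}

\begin{proof}
Let $n\geq2$ be a multiple of the order of $\Gamma/[\Gamma,\Gamma]$. By Lemma \ref{lem:whitehead}, there are $N$ and $L$ so that, for each $s\in S$, the map $D_{(s,\ldots,s)}$ on $\Gamma\times[n]$ is a composition of at most $N$ flips with labels of length at most $L$. Then $D_{(g,\ldots,g)}$ is a composition of at most $N|g|$ such flips. Lemma \ref{lem:discrete} gives $\sY$ and $\sZ$, both with law $\beta$, so that $d(\sY,\sZ)\leq NL|g|$ and $\PP(\sZ\neq\sY g)\leq\frac12NL|g|\,\nabla(\beta)$. The coupling $(\sZ,\sY g)$ is as required with $C=NL+1$, and the upper bound in (\ref{eq:twosided}) follows. The lower bound holds because every coupling has mass at least $\frac12\norm{\beta g-\beta}_{\ell^1}$ off the diagonal.
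\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:fg}]
We may assume that $F$ is non-empty. Apply Theorem \ref{thm:fg} to $u_F$ and write the coupling as a convex combination, with positive coefficients, of couplings given by bijections $F\to Fg$. None of these moves a point further than $C|g|$. On average they move at most $\frac12C|g|\,\nabla(u_F)|F|\leq C|g|\cdot|\partial F|$ points, so one of them moves no more than this.
\end{proof}

\begin{exa}[Sharpness in the infinite dihedral group]
We use the sets of \cite[Example 10.7]{rosendal}. Let $D_\infty=\langle a,b\mid b^2=1,\;bab=a\inv\rangle$, $S=\{a,a\inv,b\}$ and $F=\{a^m,a^mb\del|m|\leq M\}$ with $M\geq1$. Then $|\partial F|=4$ and $\nabla(u_F)=4/|F|$. For $1\leq k\leq M$, the set $Fa^k$ contains the points $a^{M+j}$, $1\leq j\leq k$, and $a^{M+j}$ has distance $j$ from $F$. So every bijection $F\to Fa^k$ moves at least $k$ points, and moves one of them by at least $k$. Furthermore,
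$$
\W_p(u_F,u_Fa^k)^p\geq\frac1{|F|}\sum_{j=1}^kj^p\geq\frac{k^{p+1}}{4(p+1)}\,\nabla(u_F).
$$
Thus the powers of $|g|$ in Theorem \ref{intro:fg} and in (\ref{eq:twosided}) cannot be lowered.
\end{exa}

A linear error term is available without any assumption on the abelianisation.

\begin{thm}\label{thm:rate}
Let $1\leq p<\infty$, $\ell=|\cdot|^p$ and $g,f\in\Gamma$. There is a constant $C$ so that, for all $\beta\in P(\Gamma)$,
$$
0\;\leq\;\W_p(\beta g,\beta f)^p-\check\ell(g\inv f)\;\leq\;C\,\nabla(\beta).
$$
\end{thm}

\begin{proof}
The first inequality is Lemma \ref{lem:lower}. For the second, consider the problem of minimising $\sum_j\lambda_j|k_j|^p$ over all finite families $k_j\in\Gamma$ and probability vectors $\lambda$ with $\sum_j\lambda_j\ov k_j=\ov f-\ov g$. By Lemma \ref{lem:primal} and (\ref{eq:envelope}), with $k_j=g\inv h_jf$, the infimum is at most $\check\ell(g\inv f)$. We claim that it is attained.

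Suppose $p=1$. Choose numbers $t_s\geq0$ minimising $\sum_{s\in S}t_s$ subject to $\sum_st_s\ov s=\ov f-\ov g$. Writing each $k_j$ as a shortest word, we see that every competing family has cost at least $\sum_st_s$. For an integer $r>\sum_st_s$, the elements $s^r$ with weights $t_s/r$, together with the identity carrying the remaining weight, form a competing family of cost at most $\sum_st_s$.

Suppose $p>1$. By Carath\'eodory's theorem in the finite-dimensional space $\Gamma_\R\times\R$, there is a minimising sequence of families of one fixed size. Pass to a subsequence along which the weights converge and each $k_j$ is either constant or satisfies $|k_j|\to\infty$. In the latter case, boundedness of $\lambda_j|k_j|^p$ gives $\lambda_j|k_j|\to0$, whence $\lambda_j\to0$ and $\lambda_j\ov k_j\to0$. So the constant $k_j$, with their limiting weights, form a minimiser. This proves the claim.

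For a minimiser, the elements $h_j=gk_jf\inv$ are centred with weights $\lambda$. The cost is linear in the weights, so by Lemma \ref{lem:rational} we may, after reindexing, assume that $n\geq2$, $h_1\cdots h_n\in[\Gamma,\Gamma]$ and $\frac1n\sum_j|g\inv h_jf|^p\leq\check\ell(g\inv f)$. Lemmas \ref{lem:whitehead} and \ref{lem:discrete} now apply, with $N$ and $L$ independent of $\beta$, and the coupling $(\sY g,\sZ f)$ shows that
\[
\W_p(\beta g,\beta f)^p\leq\check\ell(g\inv f)+\big(|g|+NL+|f|\big)^p\cdot\tfrac12NL\,\nabla(\beta).\qedhere
\]
\end{proof}


\section{The $\infty$-Wasserstein distance and growth}\label{sec:infty}

For $\alpha,\beta\in P(\Gamma)$, let $\W_\infty(\alpha,\beta)$ be the least $r\in\{0,1,\ldots,\infty\}$ for which some coupling of $\alpha$ and $\beta$ is carried by pairs at distance at most $r$. Let $B_r$ be the ball of radius $r$ about the identity and $\gamma=\lim_r|B_r|^{1/r}$. The group has {\em subexponential growth} if $\gamma=1$. We begin with a standard fact about the augmentation ideal $I=\M\Gamma$ of the group algebra $\R\Gamma$.

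\begin{lemme}\label{lem:ideal}
If $\Gamma$ has finite abelianisation and $g\in\Gamma$, there are $\xi_s\in\M\Gamma$ so that
$$
g-1=\sum_{s\in S}\xi_s\,(s-1).
$$
\end{lemme}

\begin{proof}
Since $gf-1=(g-1)+(f-1)+(g-1)(f-1)$, the map $g\mapsto(g-1)+I^2$ is a homomorphism from $\Gamma$ to the real vector space $I/I^2$. It must be trivial, so $g-1\in I^2$. Telescoping along words shows that $I=\sum_s\R\Gamma\,(s-1)$, and hence $I^2=\sum_sI\,(s-1)$.
\end{proof}

\begin{rem}
The lemma gives $\W_1(\beta,\beta g)\leq\sum_s\norm{\beta\xi_s}_{\ell^1}$ for $\beta\in\Delta\Gamma$, and the right hand side tends to $0$ along any F\o lner sequence. This is a second, very short, solution of \cite[Problem 10.8]{rosendal}, although one that is specific to $\W_1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{intro:infty}]
An infinite group has no invariant probability measure, so $\omega(R)\geq1$.

Assume first that $\Gamma$ has finite abelianisation and subexponential growth, and fix $R$. For each $g\in B_R$, choose elements $\xi_s=\xi_{g,s}$ as in Lemma \ref{lem:ideal}. For $\eps>0$, the function $e^{-\eps|x|}$ is summable, and we let $\beta\in P(\Gamma)$ be its normalisation. As $\xi_s$ has total mass $0$, the convolution $w_s=\beta\xi_s$ satisfies
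$$
|w_s(x)|=\Big|\sum_h\xi_s(h)\big(\beta(xh\inv)-\beta(x)\big)\Big|\leq\beta(x)\sum_h|\xi_s(h)|\big(e^{\eps|h|}-1\big).
$$
Since also $\beta(x)\leq e^\eps\beta(xs)$, we can choose $\eps$ so small that
\begin{equation}\label{eq:flow}
|w_s(x)|\leq\frac{\min\{\beta(x),\beta(xs)\}}{2|S|}
\end{equation}
for all $g\in B_R$, $s\in S$ and $x\in\Gamma$. Now fix $g\in B_R$. In $\ell^1(\Gamma)$, we have
$$
\beta g-\beta=\sum_{s\in S}\sum_{x\in\Gamma}w_s(x)\,(xs-x).
$$
For each pair $(x,s)$, send mass $|w_s(x)|$ from $x$ to $xs$ if $w_s(x)\geq0$, and from $xs$ to $x$ otherwise. A point $z$ is involved in at most $2|S|$ pairs, so by (\ref{eq:flow}) the total mass sent from $z$ is at most $\beta(z)$. Leaving the rest in place, we obtain a coupling of $\beta$ and $\beta g$ carried by pairs at distance at most $1$. Thus $\omega(R)=1$.

Assume next that the abelianisation is infinite. Then there is a homomorphism $\chi\colon\Gamma\to\R$ whose maximum on $S$ equals $1$, attained at $s$, say. As $\chi\leq|\cdot|$, Lemma \ref{lem:lower} gives $\W_\infty(\beta,\beta s^R)\geq\W_1(\beta,\beta s^R)\geq R$ for all $\beta$. So $\omega(R)=R$.

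Assume finally that $\gamma>1$. We claim that $r=\omega(R)$ satisfies
\begin{equation}\label{eq:growth}
\gamma^{R-r}\leq|B_r|.
\end{equation}
This is clear if $r=R$, so suppose $r<R$. The infimum defining $\omega(R)$ is over a set of integers and is thus attained by some $\beta$. Put $M(x)=\beta(xB_r)$ and note that $\sum_xM(x)=|B_r|$. For $g\in B_R$, the inequality $\W_\infty(\beta,\beta g\inv)\leq r$ implies that $\beta(xg)=(\beta g\inv)(x)\leq M(x)$. Hence, for $h\in B_{R-r}$,
$$
M(xh)=\sum_{b\in B_r}\beta(xhb)\leq|B_r|\,M(x).
$$
Fix $x_0$ with $M(x_0)>0$. By iteration, $M(x_0)\leq|B_r|^kM(y)$ for all $y\in x_0B_{k(R-r)}$. Summing over these $y$, we get
$$
|B_{k(R-r)}|\cdot M(x_0)\leq|B_r|^{k+1}.
$$
Taking $k$th roots and letting $k\to\infty$ proves (\ref{eq:growth}). It follows from (\ref{eq:growth}) that $r\to\infty$ as $R\to\infty$. So $|B_r|=\gamma^{(1+o(1))r}$ and therefore $R\leq(2+o(1))r$.
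\end{proof}

\begin{exa}[Two amenable groups generated by involutions]
The group $D_\infty$ has $\omega(R)=1$ for all $R$. The wreath product $(\Z/2\Z)\wr D_\infty$ is solvable and generated by three involutions, so its F\o lner sets are asymptotically $\W_p$-invariant for all $p<\infty$. But it contains the lamplighter group and hence has exponential growth, so $\omega(R)$ grows linearly.
\end{exa}

We do not know whether the constant $\frac12$ in Theorem \ref{intro:infty} is optimal.

\begin{prob}
Which values can $\liminf_R\omega(R)/R$ take for amenable groups with finite abelianisation and exponential growth?
\end{prob}


\section{Locally compact groups}\label{sec:lc}

Let $G$ be a locally compact group with a right Haar measure $m_G$. For a compact set $F$ of positive measure, we now let $u_F$ be the normalised restriction of $m_G$ to $F$, so that $u_Fg=u_{Fg}$. A {\em F\o lner net} is a net of such sets with $m_G(F_ig\,\triangle\,F_i)/m_G(F_i)\to0$ for all $g\in G$. Every amenable locally compact group has one \cite[\S3.6]{greenleaf}.

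\begin{cor}
Let $(F_i)$ be any F\o lner net in a locally compact group $G$ and let $\ell\colon G\to[0,\infty)$ be continuous. Then
$$
\T_\ell\big(u_{F_ig},u_{F_if}\big)\longrightarrow\check\ell(g\inv f)
$$
uniformly for $g$ and $f$ in compact sets.
\end{cor}

\begin{proof}
The measures $u_{F_i}$ are Radon and asymptotically invariant in total variation. So they form a Reiter net, and Theorem \ref{intro:main} applies.
\end{proof}

When $\Hom(G,\R)=\{0\}$, the group is unimodular and $\check\ell=0$ for $\ell=d(1,\cdot)^p$. We thus recover \cite[Theorem 1.3]{rosendal}, now for every $\W_p$ with $p<\infty$, without second countability, and with the normalised indicator function of a F\o lner set as the density. The corollary also covers non-unimodular groups.

\begin{exa}[The affine group of the line]
Let $G$ be the group of maps $g\colon t\mapsto at+b$ with $a>0$. Identifying $g$ with the point $b+a\sqrt{-1}$ of the hyperbolic upper half-plane gives a left-invariant metric $d$. The elements of $\Hom(G,\R)$ are the multiples of $\log a$, and the least value of $d(1,g)$ for a given $a$ is $|\log a|$. Since $|\cdot|^p$ is convex on $\R$, the envelope of $\ell=d(1,\cdot)^p$ is $\check\ell(g)=|\log a|^p$. Hence, for every F\o lner net and all $1\leq p<\infty$,
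$$
\W_p\big(u_{F_i},u_{F_ig}\big)\longrightarrow|\log a|.
$$
\end{exa}


\end{document}
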